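\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\P{\mathcal{P}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Var}{Var}

\title{On the size and number of families avoiding a union-closed pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleitman showed that a family of subsets of $[n]$ with no three distinct members $A,B,A\cup B$ has at most $(1+o(1))\binom{n}{n/2}$ members, and Balogh and Wagner showed that there are $2^{(1+o(1))\binom{n}{n/2}}$ such families. We consider the same problems with an arbitrary finite union-closed family $S$ forbidden. We prove that the largest $S$-free family has size $(\log n)^{\rho(S)-1+o(1)}\binom{n}{n/2}$, where $\rho(S)$ is an explicit integer invariant of $S$. The same invariant governs the number of $S$-free families and the number of $S$-free classes needed to partition the power set. For the non-disjoint finite unions theorem our bounds are sharp up to a constant factor: the threshold for containing $d$ sets together with all their $2^d-1$ unions, all distinct, is $\Theta\big((\log n)^{d-2}\binom{n}{n/2}\big)$, and the Ramsey number for $r$ colours is $\Theta\big(r(\log r)^{d-2}\big)$.
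\end{abstract}

\section{Introduction}

A \emph{pattern} is a finite union-closed family $S$ with at least two members; in algebraic terms, it is a finite semilattice. A \emph{copy} of $S$ in $\F\subseteq\P(n)$ is the image of an injection $\phi:S\to\F$ with $\phi(s\cup t)=\phi(s)\cup\phi(t)$ for all $s,t\in S$. A family with no copy is \emph{$S$-free}. Let $\ex(n,S)$ be the largest size of an $S$-free family in $\P(n)$, let $\alpha(n,S)$ be the number of such families, and let $\chi(n,S)$ be the least number of them into which $\P(n)$ can be partitioned. We write $M=\binom{n}{\lfloor n/2\rfloor}$, and $\log$ denotes the binary logarithm.

The basic pattern is the family $U_d$ of non-empty subsets of $[d]$, and every pattern has a copy in some $U_d$. A copy of $U_d$ consists of $d$ sets and all their $2^d-1$ unions, which must be distinct. This is the configuration in the non-disjoint form of the finite unions theorem of Folkman, Rado and Sanders (see \cite{book}). The $U_2$-free families are the \emph{union-free} families. Erd\H{o}s conjectured that they have size $O(M)$. Kleitman confirmed this in \cite{k66} and afterwards found the asymptotics.

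\begin{theorem}[Kleitman \cite{k71}]\label{kleitman}
$\ex(n,U_2)=(1+o(1))M$.
\end{theorem}

The matching enumeration result was conjectured by Burosch--Demetrovics--Katona--Kleitman--Sapozhenko \cite{burosch}.

\begin{theorem}[Balogh--Wagner \cite{bw}]\label{balwag}
$\alpha(n,U_2)=2^{(1+o(1))M}$.
\end{theorem}

The partition problem goes back to Abbott--Hanson \cite{ah}, and Erd\H{o}s--Shelah \cite{es} proved that $\chi(n,U_2)=\Theta(n)$; see also Aigner--Duffus--Kleitman \cite{adk}.

Larger configurations have been studied under two other notions of copy. If a copy need only preserve inclusions and non-inclusions, then the extremal number is always $O(M)$, by Methuku--P\'alv\"olgyi \cite{mp} (see also M\'eroueh \cite{mer}). If it must preserve both unions and intersections, then the answer can exceed $M$ by a power of $n$. Indeed, forbidding a $2$-dimensional Boolean algebra gives $\Theta(n^{1/4}M)$, by Erd\H{o}s--Kleitman \cite{ek}. Gunderson--R\"odl--Sidorenko \cite{grs} proved the upper bound $O(n^{1/2-2^{-d}}M)$ in dimension $d$. Their bound applies to $\ex(n,U_d)$, and we know of no better one in the literature for $d\ge3$. Boolean algebras are also the source of the monochromatic union-closed families in the recent work \cite{bmb} on a problem of Erd\H{o}s and Ulam.

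We show that for unions alone the answer is a power of $\log n$ times $M$, and we determine the power.

\begin{theorem}\label{mainU}
For every fixed $d\ge2$,
\[
\ex(n,U_d)=\Theta\big((\log n)^{d-2}M\big),\qquad
\alpha(n,U_d)=2^{\Theta((\log n)^{d-2}M)},\qquad
\chi(n,U_d)=\Theta\Big(\frac{n}{(\log n)^{d-2}}\Big).
\]
\end{theorem}

In particular, the least $n$ for which every $r$-colouring of $\P(n)$ contains a monochromatic copy of $U_d$ is $\Theta(r(\log r)^{d-2})$.

The general result needs two parameters. The \emph{height} $h(S)$ is one less than the largest size of a chain in $S$. A union-closed family is a \emph{tree} if, for each member, the members containing it form a chain.

\begin{defin}\label{depthdef}
The \textbf{depth} $\rho(S)$ is the least $k$ for which there is a sequence of surjective union-preserving maps
\[
S=S_k\to S_{k-1}\to\dots\to S_0,\qquad |S_0|=1,
\]
in which every fibre of every map is a tree.
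\end{defin}

Such a sequence exists, since we can repeatedly merge the largest member with a maximal one among the others. The patterns of depth $1$ are the trees. A product of two non-trivial chains has depth $2$, however large its height, and $\rho(U_d)=h(U_d)=d-1$. Our main result says that depth plays the role for patterns that the chromatic number plays in the Erd\H{o}s--Stone theorem.

\begin{theorem}\label{main}
For every pattern $S$ there are $c,C>0$ such that, for large $n$, each of
\[
\frac{\ex(n,S)}{M},\qquad \frac{\log\alpha(n,S)}{M},\qquad \frac{n}{\chi(n,S)}
\]
is at least $c(\log n)^{\rho(S)-1}$ and at most
\[
C\min\left\{(\log n)^{\rho(S)-1}(\log\log n)^{C},\ (\log n)^{h(S)-1}\right\}.
\]
In particular, all three equal $(\log n)^{\rho(S)-1+o(1)}$.
\end{theorem}

In depth $1$ we obtain the asymptotics. Theorems \ref{kleitman} and \ref{balwag} are the case $S=U_2$ of the following.

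\begin{theorem}\label{maintree}
If the pattern $S$ is a tree, then $\ex(n,S)=(h(S)+o(1))M$ and $\alpha(n,S)=2^{(h(S)+o(1))M}$.
\end{theorem}

So $\ex(n,S)=O(M)$ exactly when $S$ is a tree, and otherwise $\ex(n,S)=\Omega(M\log n)$. For copies that preserve only the order, results like Theorem \ref{maintree} are due to Bukh \cite{bukh}, Boehnlein--Jiang \cite{bj} and Jiang--Longbrake--Spiro--Yepremyan \cite{jlsy}.

Our main tool is an embedding lemma based on separation of scales. Suppose that a random chain starting at a set $D$ has a fair chance of meeting $\F$ after about $a$ steps. This chance hardly changes if far fewer than $a$ of the added elements are prescribed at random. We can therefore build a copy of $S$ one member at a time, provided that each step is much longer than the earlier steps which it has to absorb. There are only about $\log n$ scales, and this is the source of the logarithms. The difficulty is to find a compatible system of scales in a family that exceeds the lower bound only slightly. We reduce this to a problem about sets of integers, which we solve one quotient of $S$ at a time. The embedding is flexible enough to give balanced supersaturation, so that the standard container theorem \cite{bms,st} yields the counting results.

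The embedding lemma is proved in Section \ref{embsec}. Section \ref{richsec} shows that it applies to every sufficiently large family, and Section \ref{conssec} gives the matching constructions. We deduce Theorems \ref{mainU}, \ref{main} and \ref{maintree} in Section \ref{mainsec}.

\section{Embedding a pattern along random chains}\label{embsec}

Taking complements changes none of our three parameters, so in Sections \ref{embsec}--\ref{mainsec} we work with intersections. Thus $S$ is a fixed meet-semilattice with least element $0$, and a copy is given by an injection with $\phi(s\wedge t)=\phi(s)\cap\phi(t)$. In a tree, the elements \emph{below} each element form a chain. Put $q=|S|$ and $h=h(S)$, and let $h(s)$ be the number of steps in a longest chain from $0$ to $s$. Implicit constants depend on $S$, and $n$ is always sufficiently large.

A \emph{random chain from $D$} is obtained by adding the elements of $[n]\setminus D$ to $D$ in a uniformly random order. For a family $\G$ and an interval $I$, let $P(D,\G,I)$ be the probability that this chain contains some $A\in\G$ with $|A\setminus D|\in I$. For $0<\delta<1$ put
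\[
\Lambda(\delta)=20q^3\delta^{-2q}.
\]

\begin{defin}
Suppose that each $s\ne0$ has been assigned a \textbf{base} $p(s)<s$. We call $t$ a \textbf{side element} of $s$ if $t<s$ and $t\not\le p(s)$. A \textbf{$\delta$-plan} is a choice of bases and of integer intervals $I_s=[a_s,b_s]$, for $s\neq0$, such that $1\le a_s\le b_s\le n/\Lambda(\delta)$ and
\[
a_s\ge\Lambda(\delta)\,b_t\qquad\text{whenever $t$ is a side element of $s$.}
\]
\end{defin}

\begin{defin}
A family $\F$ of sets of size at most $2n/3$ \textbf{realises} a $\delta$-plan if there are non-empty families $\F_s\subseteq\F$, for $s\in S$, such that
\[
P(D,\F_s,I_s)\ge\delta\qquad\text{for all $s\ne0$ and $D\in\F_{p(s)}$.}
\]
It is \textbf{rich} if it realises a $\delta$-plan for some $\delta\ge n^{-1/(20q)}$.
\end{defin}

We intend to reach the image of $s$ by a chain of length in $I_s$ from the image of $p(s)$. This chain must pick up the elements introduced for the side elements of $s$, and a plan ensures that there are few of them.

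\begin{lemma}[Embedding lemma]\label{embed}
Every rich family contains a copy of $S$. Moreover, suppose that each family $\A$ with $1\le|\A|<q$ is assigned a list $\LL(\A)$ of at most $n^{0.91}$ sets. Then the copy can be chosen and ordered as $A_1,\dots,A_q$ so that $A_{i+1}\notin\LL(\{A_1,\dots,A_i\})$ for $1\le i<q$.
\end{lemma}

We use the following standard inequality.

\begin{lemma}\label{variance}
Let $V$ be a uniformly random $b$-subset of an $N$-set, where $b\ge1$, and let $U$ be a uniformly random $a$-subset of $V$. Then $\Var\E[F(V)\mid U]\le\frac ab\Var F(V)$ for every real function $F$.
\end{lemma}

\begin{proof}
By iteration we may assume that $b=a+1$, and the cases $a=0$ and $b=N$ are trivial. The best constant is the second eigenvalue of the walk on $a$-sets which adds a random element and then deletes one. Its matrix is $\frac{(N-a)I+A}{(a+1)(N-a)}$, where $A$ is the adjacency matrix of the Johnson graph $J(N,a)$. The second eigenvalue of $A$ is $a(N-a)-N$ (see \cite[Section 9.1]{bcn}). So the constant is $\frac{a(N-a-1)}{(a+1)(N-a)}\le\frac a{a+1}$.
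\end{proof}

\begin{proof}[Proof of Lemma \ref{embed}]
Fix a realised $\delta$-plan and a set $D\in\F_0$. Put $\Lambda=\Lambda(\delta)$ and $z=\lfloor qn/\Lambda\rfloor$. From one uniformly random ordering of $[n]\setminus D$, cut out a sequence $\sigma_s$ of length $b_s$ for each $s\ne0$, and a spare sequence of length $z$. These use at most $2qn/\Lambda\le n/40$ elements, so at least $n/4$ elements of $[n]\setminus D$ are left over.

Put $X_0=D$. Working upwards in $S$, we choose an initial segment $X_s$ of $\sigma_s$ and set
\[
\phi(s)=\bigcup_{t\le s}X_t .
\]
We take the shortest initial segment for which $\phi(s)\in\F_s$ and $|\phi(s)\setminus\phi(p(s))|\in I_s$, and say that $s$ \emph{succeeds}. If there is none, we take all of $\sigma_s$. The sets $X_t$ are disjoint, so $\phi(s\wedge t)=\phi(s)\cap\phi(t)$. The side elements of $s$ contribute at most $qa_s/\Lambda<a_s$ elements to $\phi(s)$, so $X_s\neq\emptyset$. Hence $\phi$ is injective, and it gives a copy of $S$ if every $s\neq0$ succeeds.

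Fix a linear extension $\prec$ of $S$ and an element $s\ne0$. Let $r_s$ be the conditional probability that $s$ succeeds, given $(X_t)_{t\prec s}$. We claim that
\begin{equation}\label{close}
\E\big(r_s-P(\phi(p(s)),\F_s,I_s)\big)^2\le\frac{5q}{\Lambda}=\Big(\frac{\delta^q}{2q}\Big)^2.
\end{equation}

The segment $X_t$ is found by reading $\sigma_t$ until a stopping rule applies, and this rule involves only the $X_u$ with $u<t$. We may therefore reveal the segments in any order compatible with $S$. First reveal and condition on all $X_t$ with $t\le p(s)$, and write $B=\phi(p(s))$. Next reveal $X_t$ for the side elements $t$ of $s$, followed by enough entries of $\sigma_s$ to make a set $Y$ of exactly $y=\lfloor qa_s/\Lambda\rfloor$ elements. Finally reveal the remaining $X_t$ with $t\prec s$, followed by enough entries of the spare sequence to make a set $Z$ of exactly $z$ elements.

Each entry revealed is uniform among the elements not yet seen. So $(Y,Z)$ is a uniformly random pair of disjoint subsets of $[n]\setminus B$ of sizes $y$ and $z$. Since $y<a_s$, the probability that $s$ succeeds, given everything revealed, is a function $f(Y,Z)$. It is the probability that a random chain from $B\cup Y$ avoiding $Z$ contains some $A\in\F_s$ with $|A\setminus B|\in I_s$.

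We can describe $f$ in another way. Take a random chain from $B$, let $W_i$ be the set of its first $i$ added elements, and let $E$ be the event that $B\cup W_i\in\F_s$ for some $i\in I_s$. Put $Y=W_y$, and let $Z$ be a uniformly random $z$-subset of $V=[n]\setminus(B\cup W_{b_s})$. The pair $(Y,Z)$ has the same distribution as before, and $f(Y,Z)=\Pr[E\mid Y,Z]$. In particular, $f$ has mean $P(B,\F_s,I_s)$.

Given $W_{a_s}$, the event $E$ is independent of $Y$. So Lemma \ref{variance} gives $\Var\Pr[E\mid Y]\le y/a_s\le q/\Lambda$. Given $Y$ and $V$, the event $E$ is independent of $Z$. So, given $Y$, the same lemma bounds the variance of $f$ by $z/|V|\le4q/\Lambda$. Altogether $\Var f\le5q/\Lambda$. As $r_s$ is the conditional expectation of $f$ given $(X_t)_{t\prec s}$, Jensen's inequality proves (\ref{close}).

Given $(X_t)_{t\prec s}$, the set $\phi(s)$ can equal a specified set only if a specified non-empty set is an initial segment of $\sigma_s$. This has probability at most $4/n$. Let $G_s$ be the event that all non-zero $t\preceq s$ succeed and avoid their lists, and let $s'$ precede $s$ immediately in $\prec$. On $G_{s'}$ we have $\phi(p(s))\in\F_{p(s)}$, so (\ref{close}) gives
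\[
\Pr[G_s]\ge\delta\Pr[G_{s'}]-\frac{\delta^q}{2q}-4n^{-0.09}.
\]
For the last element $s$ we obtain $\Pr[G_s]\ge\delta^q/2-4qn^{-0.09}$. This is positive because $\delta^q\ge n^{-0.05}$.
\end{proof}

\section{Families of large Lubell mass are rich}\label{richsec}

The \emph{Lubell mass} $\lambda(\F)=\sum_{A\in\F}\binom{n}{|A|}^{-1}$ is the expected number of members of $\F$ on a uniformly random maximal chain of $\P(n)$. Clearly $|\F|\le\lambda(\F)M$. Given that this chain passes through $D$, its upper part is a random chain from $D$.

We say that $\F$ lies in a \emph{slab of width $L$} if the sizes of its members are at most $2n/3$ and differ by at most $L$. Put
\[
m=\lceil\log n\rceil,\qquad \delta_0=\frac1{2h},\qquad \Lambda_0=\lceil\Lambda(\delta_0)\rceil .
\]

\begin{prop}\label{rich}
Suppose that $\F$ lies in a slab of width $n/\Lambda_0$ and is not rich.
\begin{enumerate}[(i)]
\item We have $\lambda(\F)=O(m^{h-1})$.
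\item We have $\lambda(\F)\le m^{\rho(S)-1}(\log m)^{O(1)}$.
\item If $S$ is a tree, $0<\delta<1$ is fixed and the slab has width $n/\Lambda(\delta)$, then $\lambda(\F)\le h/(1-\delta)$.
\end{enumerate}
\end{prop}

We first show that a typical member of $\F$ sees the rest of $\F$ at only a bounded number of scales. A set of numbers is \emph{$r$-narrow} if it is covered by $r$ intervals of the form $[x,\Lambda_0x]$ with $x>0$. A set $T$ of integers is \emph{$r$-tame} if $\{v-u:v\in T,\ v>u\}$ is $r$-narrow for every $u\in T$.

\begin{lemma}\label{tame}
Let $\F$ be as in Proposition \ref{rich}, and let $D\in\F$. With probability at least $1/2$, the distances $|A\setminus D|$ to the other members $A$ of $\F$ on a random chain from $D$ form an $(h-1)$-narrow set.
\end{lemma}

\begin{proof}
Put $a_1=1$. Given $a_i$, let $b_i$ be the least integer with $P(D,\F,[a_i,b_i])\ge\delta_0$, if there is one, and put $a_{i+1}=\Lambda_0b_i$. Note that $b_i\le n/\Lambda_0$.

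Suppose that $b_h$ exists. Then $p(s)=0$ and $I_s=[a_{h(s)},b_{h(s)}]$ define a $\delta_0$-plan, since the side elements of $s$ have smaller height than $s$. It is realised by $\F_0=\{D\}$ and $\F_s=\F$ for $s\ne0$, a contradiction.

So only $b_1,\dots,b_j$ exist, for some $j\le h-1$. A distance outside $\bigcup_{i\le j}[b_i,\Lambda_0b_i]$ lies in $[a_{j+1},\infty)$ or in some $[a_i,b_i-1]$ with $i\le j$. Each of these at most $h$ intervals is hit with probability less than $\delta_0$.
\end{proof}

We split a non-empty set $T\subseteq\{0,\dots,n\}$ recursively into \emph{blocks}. The first block is $T$. Let $B$ be a block with maximum $v$. For each integer $x\ge0$, divide $[2^x,2^{x+1})$ into $2\Lambda_0$ equal half-open parts. Each non-empty set of the form
\[
\{u\in B:\ v-u\text{ lies in the $i$th part of }[2^x,2^{x+1})\}
\]
is a \emph{child} of $B$, with \emph{scale} $x$ and \emph{index} $i$. The children partition $B\setminus\{v\}$, so there are exactly $|T|$ blocks. A block is determined by its \emph{address}, the sequence of scales and indices leading to it from $T$. The scales lie in $\{0,\dots,m\}$, and they decrease strictly along an address.

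\begin{obs}\label{address}
If $T$ is $(h-1)$-tame, then every address has length at most $h-1$. In particular, $|T|=O(m^{h-1})$.
\end{obs}

\begin{proof}
Let $u$ belong to a child of scale $x$ of an $r$-tame block with maximum $v$. The interval which covers $v-u$ starts at $2^x/\Lambda_0$ or later, while the child has diameter less than $2^x/\Lambda_0$. So this interval is not needed inside the child, which is therefore $(r-1)$-tame. A $0$-tame block is a single point.
\end{proof}

This observation will be enough for part (i). For part (ii) we need to find the whole system of scales of a plan inside a tame set. Fix $k=\rho(S)$ and a sequence of maps as in Definition \ref{depthdef}, and let $\pi_j:S\to S_j$ be the composite maps. Let $s^{(j)}$ be the least element of $S$ with the same image as $s$ under $\pi_j$. Then $0=s^{(0)}\le\dots\le s^{(k)}=s$, and
\begin{equation}\label{least}
\pi_j(t)\le\pi_j(s)\quad\text{implies}\quad t^{(j)}\le s,
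\end{equation}
because in that case $\pi_j(t\wedge s)=\pi_j(t)$.

The \emph{layer} of $s\ne0$ is the least $j$ with $s^{(j)}=s$. For this $j$, the element $\pi_j(s^{(j-1)})$ lies strictly below $\pi_j(s)$ in the same fibre of $S_j\to S_{j-1}$. The fibre is a tree, so $\pi_j(s)$ has a unique lower cover in it. We define $p(s)$ to be the least element of $S$ that $\pi_j$ maps to this lower cover. By (\ref{least}), $p(s)<s$.

\begin{obs}\label{side}
If $s$ has layer $j$ and $t$ is a side element of $s$, then either $t$ has layer greater than $j$, or $t$ has layer $j$ and $\pi_{j-1}(t)<\pi_{j-1}(s)$.
\end{obs}

\begin{proof}
We have $\pi_{j-1}(t)\le\pi_{j-1}(s)=\pi_{j-1}(p(s))$. If $t$ has layer less than $j$, then (\ref{least}) gives $t\le p(s)$, a contradiction. Suppose that $t$ has layer $j$ and $\pi_{j-1}(t)=\pi_{j-1}(s)$. Since $t<s=s^{(j)}$, the element $\pi_j(t)$ lies strictly below $\pi_j(s)$, in the same fibre. Hence $\pi_j(t)\le\pi_j(p(s))$, and again $t\le p(s)$.
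\end{proof}

The next lemma is where the exponent $\rho(S)-1$ arises. Each layer except the outermost costs a factor of about $m$. The dyadic argument is similar in spirit to the stabbing of interval chains in \cite{aknss}.

\begin{lemma}\label{scales}
Let $w$ be an integer with $2\le w=O(\log m)$, and let $C$ be a sufficiently large constant. Suppose that $T\subseteq\{0,\dots,n\}$ is $(h-1)$-tame and $|T|\ge m^{k-1}(\log m)^C$. Then there are a map $\psi:S\to T$ and integers $2\le x_s\le m-w$, for $s\ne0$, such that
\[
2^{x_s-1}\le\psi(s)-\psi(p(s))\le2^{x_s+1},
\]
and $x_t\le x_s-w$ whenever $t$ is a side element of $s$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, there is a set $\U$ of at least $|T|/(h(2\Lambda_0w)^h)$ blocks whose addresses have the same length and, in each position, the same index and the same scale modulo $w$. We consider only these blocks and their ancestors. In each generation their scales are congruent modulo $w$, and siblings have different scales. We repeatedly replace $\U$ by a set of parents of its members, as follows.

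\medskip
\noindent\textbf{The two moves.} Suppose that $|\U|>1$. For a parent $B$, let $G_B$ be the set of scales of its children in $\U$. Let $\nu$ be least with $2^\nu>m$, and consider the dyadic subintervals of $[0,2^\nu)$. The \emph{neighbours} of an integer $x\in[0,2^\nu)$ are the $\nu$ maximal dyadic intervals not containing $x$; they are pairwise disjoint. An interval is \emph{heavy} for $B$ if it contains at least $q$ elements of $G_B$. We call $x\in G_B$ \emph{central} if at least $q+1$ of its neighbours are heavy for $B$.

At most $2q(\nu+1)^{q+1}$ elements of $G_B$ are not central. This is clear if $|G_B|<q$. Otherwise, for a non-central $x$, let $J$ be the smallest heavy dyadic interval containing $x$. Then $x$ lies in a half of $J$ that is not heavy, so each $J$ accounts for at most $2q$ values of $x$. In descending from $[0,2^\nu)$ to $J$ we always enter a heavy half, and there is a choice at no more than $q$ steps. So $J$ is determined by its length and by the set of at most $q$ steps at which we had a choice and went right. This gives at most $(\nu+1)^{q+1}$ possibilities for $J$.

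If at least half of the blocks in $\U$ have non-central scale, we make a \emph{cheap move}: we replace $\U$ by the set of all parents of its members. This divides $|\U|$ by at most $4q(\nu+1)^{q+1}$.

Otherwise we make a \emph{costly move}. By pigeonholing on the central scale and on $q+1$ of its heavy neighbours, we find disjoint intervals $J_1<\dots<J_{q+1}$ which are all heavy for at least $|\U|/(2^{\nu+1}\nu^{q+1})$ parents. We replace $\U$ by the set of these parents. For $i\le q$ we record the set $R_i$, the union of $G_B\cap J_i$ over these parents $B$.

Each move goes up one generation, so there are at most $h-1$ moves. A cheap move loses a factor $(\log m)^{O(1)}$, and a costly move loses a factor $m(\log m)^{O(1)}$. For large $C$ we therefore have $|\U|>1$ as long as at most $k-1$ costly moves have been made. Hence we reach a $k$th costly move, and we stop after it.

\medskip
\noindent\textbf{What the moves produce.} Number the costly moves $k,k-1,\dots,1$ in the order in which they were made. Let $\U_k$ be the initial set, let $\U_{j-1}$ be the non-empty set produced by move $j$, and let $R^j_1,\dots,R^j_q$ be the sets recorded at move $j$. We have two properties.
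\begin{enumerate}[(a)]
\item For every $i\le q$, each block of $\U_{j-1}$ has $q$ children with distinct scales in $R^j_i$, each of which contains a block of $\U_j$.
\item Let $x'\in R^{j'}_{i'}$. Then $x'\le m-w$. Moreover, $x'\le x-w$ whenever $x\in R^j_i$ and either $j'>j$, or $j'=j$ and $i'<i$.
\end{enumerate}
Property (a) holds by construction, and the case $j'=j$ of (b) follows from the congruence modulo $w$. For the rest of (b), note that every block of $\U_{j'-1}$ has a child whose scale $x^*$ lies in the interval $J_{q+1}$ of move $j'$. The congruence gives $x'\le x^*-w\le m-w$. If $j'>j$, then $x$ is the scale of a block of $\U_{j'-1}$ or of an ancestor of one, so $x>x^*$ for such a child.

\medskip
\noindent\textbf{The map $\psi$.} We assign a block $\Gamma(e)\in\U_j$ to each $e\in S_j$, starting with any block of $\U_0$ for the element of $S_0$. For $j\geq1$, number the elements $e$ of $S_{j-1}$ by $i(e)\in[q]$ along a linear extension. By (a), the block $\Gamma(e)$ has children $B_0,\dots,B_{q-1}$ with decreasing scales in $R^j_{i(e)}$, each containing a block of $\U_j$. If $f\in S_j$ lies in the fibre over $e$ and has height $r$ in that fibre, let $\Gamma(f)$ be a block of $\U_j$ inside $B_r$. Finally, for $s\in S_k=S$, let $\psi(s)$ be any point of $\Gamma(s)$. Then $\psi(s)\in\Gamma(\pi_j(s))$ for all $j$.

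Let $s$ have layer $j$, and put $e=\pi_{j-1}(s)$. In the notation above, $\psi(p(s))\in B_{r-1}$ and $\psi(s)\in B_r$ for some $r\ge1$. Let $x_s\in R^j_{i(e)}$ be the scale of $B_{r-1}$. The scale of $B_r$ is at most $x_s-w$, so $x_s\ge2$. With $v=\max\Gamma(e)$ we have
\[
2^{x_s}\le v-\psi(p(s))<2^{x_s+1},\qquad 0<v-\psi(s)<2^{x_s-1}.
\]
This gives the required bounds on $\psi(s)-\psi(p(s))$. The remaining conditions follow from (b) and Observation \ref{side}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rich}]
Take a uniformly random maximal chain. Call a member $D$ of $\F$ on it \emph{typical} if the distances from $D$ to the later members of $\F$ on the chain form an $(h-1)$-narrow set. The sizes of the typical members form an $(h-1)$-tame set. By Lemma \ref{tame}, their expected number is at least $\lambda(\F)/2$. So Observation \ref{address} gives (i).

For (ii), put $\delta=1/(4q(qm)^q)$ and $w=\lceil\log\Lambda(\delta)\rceil+2=O(\log m)$. Use the bases $p(s)$ defined before Observation \ref{side}. There are at most $m^q$ ways to choose intervals $I_s=[2^{x_s-1},2^{x_s+1}]$ with $2\le x_s\le m$. For each choice define, working downwards in $S$,
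\[
\F_s=\{D\in\F:\ P(D,\F_t,I_t)\ge\delta\text{ for all $t$ with }p(t)=s\}.
\]
Call a member $D$ of $\F$ on the chain \emph{unlucky} if, for some choice of intervals and some $t\ne0$, the chain contains a set $A\in\F_t$ with $D\subset A$ and $|A\setminus D|\in I_t$, although $P(D,\F_t,I_t)<\delta$. The expected number of unlucky members is at most $qm^q\delta\lambda(\F)\le\lambda(\F)/4$. So some chain has at least $\lambda(\F)/4$ members which are typical and not unlucky. Let $T$ be the set of their sizes.

Suppose that $|T|\ge m^{k-1}(\log m)^C$, and take $\psi$ and $(x_s)$ from Lemma \ref{scales}. The corresponding intervals form a $\delta$-plan, because $2^{w-2}\ge\Lambda(\delta)$ and $2^m\le2n$. Let $D_s$ be the set of size $\psi(s)$ on the chain. We show by downward induction that $D_s\in\F_s$. If $p(t)=s$, then $D_t\in\F_t$, $D_s\subset D_t$ and $|D_t\setminus D_s|\in I_t$. As $D_s$ is not unlucky, $P(D_s,\F_t,I_t)\ge\delta$, as required. So all the $\F_s$ are non-empty and $\F$ is rich. This contradiction proves (ii).

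For (iii) we use the familiar peeling argument for trees. Put $I=[1,\lfloor n/\Lambda(\delta)\rfloor]$, $\G_0=\F$ and
\[
\G_{i+1}=\{D\in\G_i:\ P(D,\G_i,I)\ge\delta\}.
\]
Given that a member of $\G_i\setminus\G_{i+1}$ is on the random chain, it is the last member of $\G_i$ there with probability at least $1-\delta$. Hence $\lambda(\G_i\setminus\G_{i+1})\le1/(1-\delta)$. Now let $p(s)$ be the lower cover of $s$, and let $I_s=I$. There are no side elements, so this is a $\delta$-plan. If $\G_h\ne\emptyset$, it is realised by $\F_s=\G_{h-h(s)}$. Therefore $\G_h=\emptyset$, and (iii) follows.
\end{proof}

\section{Free families made of levels}\label{conssec}

Call a set of integers \emph{lacunary} if it is contained in $\{z-4^i:i\ge0\}$ for some integer $z$. Our constructions are unions of levels indexed by products of lacunary sets.

\begin{lemma}\label{levels}
Let $k,Q\ge1$ and $t_0$ be integers, let $R=8qQ$, and let $A_1,\dots,A_k\subseteq[0,Q)$ be lacunary. If some copy of $S$ has all its sizes in
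\[
T=\Big\{t_0+\sum_{j=1}^kc_jR^{k-j}:\ c_j\in A_j\Big\},
\]
then $\rho(S)\le k$.
\end{lemma}

\begin{proof}
Put $u_j=R^{k-j}$, and call $c_j$ the $j$th digit. The digits after the $j$th contribute less than $u_j/(8q)$. So two elements of $T$ differ by less than $u_j/(8q)$ if their first $j$ digits agree, and by more than $u_j/2$ otherwise.

Let $\phi$ give the copy, and put $X_t=\phi(t)\setminus\bigcup_{t'<t}\phi(t')$. Since $\phi$ preserves meets, the $X_t$ are disjoint and $\phi(s)=\bigcup_{t\le s}X_t$. Define $\pi_0(s)=\emptyset$ and
\[
\pi_j(s)=\{t\le s:\ |X_t|\ge u_j/(2q)\}\qquad(1\le j\le k).
\]
Each $\pi_j$ takes meets to intersections; let $S_j$ be its image. The map $\pi_k$ is injective, and $\pi_{j-1}$ factors through $\pi_j$. It remains to show that the fibres of $S_j\to S_{j-1}$ are trees.

If one is not, there are $a,b\le c$ in $S$, with the same image under $\pi_{j-1}$, such that $\pi_j(a)$ and $\pi_j(b)$ are incomparable. The element $e=a\wedge b$ has that image too. If $j\ge2$, the sizes of $\phi(a),\phi(b),\phi(c),\phi(e)$ differ by less than $u_{j-1}/2$, so their first $j-1$ digits agree. Both $|\phi(a)|$ and $|\phi(b)|$ exceed $|\phi(e)|$ by at least $u_j/(2q)$, so their $j$th digits are larger than that of $|\phi(e)|$.

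Let $A_j\subseteq\{z-4^i:i\ge0\}$, and let the $j$th digit of $|\phi(e)|$ be $z-4^i$. Then $i\ge1$, and the $j$th digits of $|\phi(a)|$ and $|\phi(b)|$ are at least $z-4^{i-1}$. Since
\[
|\phi(c)|\ge|\phi(a)|+|\phi(b)|-|\phi(e)|,
\]
the $j$th digit of $|\phi(c)|$ is at least $2(z-4^{i-1})-(z-4^i)-1/(4q)>z$. This is impossible.
\end{proof}

\begin{cor}\label{lower}
We have $\ex(n,S)=\Omega(m^{\rho(S)-1}M)$ and $\chi(n,S)=O(n/m^{\rho(S)-1})$.
\end{cor}

\begin{proof}
Let $k=\rho(S)-1$. A single level is $S$-free, which settles the case $k=0$. Let $k\ge1$.

For the first bound, apply Lemma \ref{levels} with $Q=\lfloor n^{1/(2k)}/(8q)\rfloor$, $t_0=\lfloor n/2\rfloor$ and $A_j=\{Q-4^i:4^i\le Q\}$. We obtain $\Omega(m^k)$ levels whose union is $S$-free. They lie within $\sqrt n$ of the middle, so each has size $\Omega(M)$.

For the second bound, let $Q=\lceil n^{1/k}\rceil$. We first partition $\{0,\dots,Q-1\}$ into $O(Q/\log Q)$ lacunary sets, using an idea of Ruzsa \cite{ruzsa}. Let $N$ be the largest power of $3$ with $4^N\le Q$. Modulo $N$, the powers $4^i$ with $i<N$ run through all residues congruent to $1$ modulo $3$. So every $c\in\{0,\dots,Q-1\}$ can be written as $z-4^i$, where $0<z<2Q$ and $z\equiv0,1$ or $2\pmod N$. There are $O(Q/\log Q)$ such values of $z$, as required.

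Now write the size of each set as $\sum_{j=1}^k(Qe_j+c_j)R^{k-j}$, with $0\le e_j<8q$ and $0\le c_j<Q$. Colour the set by recording, for every $j$, the value of $e_j$ and the lacunary class of $c_j$. By Lemma \ref{levels}, each colour class is $S$-free. The number of colours is $O((Q/\log Q)^k)=O(n/m^k)$.
\end{proof}

Finally, we bound the depth from below.

\begin{obs}\label{cube}
If $S$ contains a subsemilattice isomorphic to $\P(r)$, then $\rho(S)\ge r$.
\end{obs}

\begin{proof}
Let $r\ge1$, and let $\pi$ be a meet-preserving map on $S$ whose fibres are trees. By induction, it is enough to find a copy of $\P(r-1)$ in its image. If $\pi$ is not injective on $\P(r)$, then it identifies two nested sets. Intersecting with a singleton from their difference gives $\pi(\{i\})=\pi(\emptyset)$ for some $i$.

We claim that $\pi$ is then injective on the sets containing $i$. Otherwise the same argument gives $\pi(\{i,j\})=\pi(\{i\})$ for some $j\ne i$, and intersecting with $\{j\}$ gives $\pi(\{j\})=\pi(\emptyset)$. Then one fibre contains $\emptyset,\{i\},\{j\},\{i,j\}$, so it is not a tree.
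\end{proof}

\section{Proof of the main results}\label{mainsec}

For a hypergraph $\HH$, let $\Delta_j(\HH)$ be the largest number of edges containing $j$ given vertices. We use the container theorem in the following form.

\begin{theorem}[Balogh--Morris--Samotij {\cite[Proposition 3.1]{bms}}]\label{containers}
For all $q$ and $K$ there is $\gamma>0$ with the following property. Let $0<\tau<1$, and let $\HH$ be a non-empty $q$-uniform hypergraph on $v$ vertices with $\Delta_j(\HH)\le K\tau^{j-1}e(\HH)/v$ for $1\le j\le q$. Then there are at most $\binom{v}{\le q\tau v}$ vertex sets, each of size at most $(1-\gamma+q\tau)v$, such that every independent set lies in one of them.
\end{theorem}

Let $\V_0$ be the family of sets whose size is within $\sqrt{n\log n}$ of $n/2$. It lies in a slab of width $o(n)$, and by Chernoff's inequality only $o(M)$ sets lie outside it. Let $\Phi=\Phi(n)$ be any of the bounds on the Lubell mass in Proposition \ref{rich}. Then
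\begin{equation}\label{allrich}
\text{every subfamily of $\V_0$ with more than $\Phi M$ members is rich.}
\end{equation}
The lists in Lemma \ref{embed} turn this into balanced supersaturation, by the greedy method of Morris--Saxton \cite{ms}.

\begin{lemma}\label{balanced}
Fix $0<\eps<1$ and put $\beta=\lfloor n^{0.9}\rfloor$. If $\V\subseteq\V_0$ and $|\V|\ge(1+\eps)\Phi M$, then there is a $q$-uniform hypergraph $\HH$ on $\V$, whose edges are copies of $S$, with
\[
e(\HH)\ge\frac{\eps}{2q}\beta^{q-1}|\V|\qquad\text{and}\qquad\Delta_j(\HH)\le\beta^{q-j}\quad(1\le j\le q).
\]
\end{lemma}

\begin{proof}
Let $\HH$ be maximal subject to the degree conditions, and suppose that it has too few edges. Call a family of $j$ sets \emph{saturated} if it lies in $\beta^{q-j}$ edges. Fewer than $\eps|\V|/2$ single sets are saturated. By (\ref{allrich}), the unsaturated sets form a rich family.

Let $\A'$ be a family of $j$ sets, where $1\le j<q$. At most $q\beta^{q-j}/\beta^{q-j-1}=q\beta$ sets $A\notin\A'$ make $\A'\cup\{A\}$ saturated. Let $\LL(\A)$ consist of these sets, taken over all non-empty $\A'\subseteq\A$. Then $|\LL(\A)|\le2^qq\beta\le n^{0.91}$. Lemma \ref{embed} now gives a copy of $S$ with no saturated subfamily. Every edge of $\HH$ is saturated, so this copy is new. It can be added to $\HH$, contradicting maximality.
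\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{maintree}]
By (\ref{allrich}) and Lemma \ref{embed},
\begin{equation}\label{exbound}
\ex(n,S)\le\Phi M+o(M).
\end{equation}

To count $S$-free families, fix $0<\eps<1$ and start with the single container $\V_0$. While some container $\V$ has size at least $(1+\eps)\Phi M$, apply Theorem \ref{containers}, with $\tau=1/\beta$ and $K=2q/\eps$, to the hypergraph given by Lemma \ref{balanced}. This replaces $\V$ by $2^{O(|\V|\log n/\beta)}$ containers of size at most $(1-\gamma/2)|\V|$, and every $S$-free subfamily of $\V$ lies in one of them. The sizes decrease geometrically, so the final number of containers is $2^{O(2^n\log n/\beta)}=2^{o(M)}$. Allowing arbitrary sets outside $\V_0$, we obtain
\begin{equation}\label{countbound}
\ex(n,S)\le\log\alpha(n,S)\le(1+\eps)\Phi M+o(M).
\end{equation}
The first inequality holds because subfamilies of $S$-free families are $S$-free.

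The sets of size at most $n/\Lambda_0$ have total Lubell mass at least $n/\Lambda_0$. Every $S$-free family of such sets satisfies the bounds (i) and (ii) of Proposition \ref{rich}. With $\Phi$ the smaller of these two bounds, we get $\chi(n,S)\ge n/(\Lambda_0\Phi)$. Together with (\ref{exbound}), (\ref{countbound}) and Corollary \ref{lower}, this proves Theorem \ref{main}.

If $S$ is a tree, take $\Phi=h/(1-\delta)$ and let $\delta,\eps\to0$. This gives the upper bounds in Theorem \ref{maintree}. The $h$ middle levels contain no chain of $h+1$ sets, so they give the lower bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainU}]
The pattern $U_d$ has height $d-1$ and contains a copy of $\P(d-1)$. So $\rho(U_d)\ge d-1$ by Observation \ref{cube}, and the bounds in Theorem \ref{main} agree up to a constant factor.
\end{proof}

\section{Concluding remarks}

The last proof gives the exact order of magnitude for every pattern of height $h$ that contains a copy of $\P(h)$, for example for $\P(h)$ itself. If finitely many patterns are forbidden at once, the exponent is determined by the least of their depths, since the construction in Lemma \ref{levels} can be used for all of them together.

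Theorem \ref{mainU} also has a consequence for least common multiples, obtained by the method of Behrend \cite{behrend}.

\begin{cor}
Fix $d\ge2$. Consider the sets $A\subseteq\{1,\dots,x\}$ containing no $d$ numbers whose $2^d-1$ least common multiples are distinct elements of $A$. The maximum of $\sum_{a\in A}1/a$ over these sets is
\[
\Theta\left(\frac{\log x\,(\log\log\log x)^{d-2}}{\sqrt{\log\log x}}\right).
\]
\end{cor}

\begin{proof}
Let $L=\ln\ln x$, and let $\tau$ and $\omega$ count divisors and prime factors. Write $N\le x$ as $N_1N_2$, where $N_1$ is the product of the primes dividing $N$ exactly once. At most $\tau(N_2)\ex(\omega(N_1),U_d)$ elements of $A$ divide $N$. This is $O(\tau(N)(\log L)^{d-2}/\sqrt L)$ if $\omega(N_1)\ge L$, and at most $2^L\tau(N_2)$ otherwise. Sum over $N\le x$, using $\sum\tau(N)=O(x\log x)$ and $\sum\tau(N_2)=O(x)$. Since $\sum_{a\in A}\lfloor x/a\rfloor\ge\frac x2\sum_{a\in A}1/a$, the upper bound follows.

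For the lower bound, Lemma \ref{levels} gives a set $T\subseteq[0,\sqrt L]$ of size $\Omega((\log L)^{d-2})$ such that the squarefree $a\le x$ with $\lfloor L\rfloor-\omega(a)\in T$ form an admissible set. (For $d=2$ take $T=\{0\}$.) By the Sathe--Selberg theorem \cite[Chapter II.6]{ten}, if $|j-\ln\ln y|\le2\sqrt{\ln\ln y}$, then $\Theta(y/\sqrt{\ln\ln y})$ squarefree integers up to $y$ have exactly $j$ prime factors. By partial summation, each element of $T$ contributes $\Omega(\log x/\sqrt L)$.
\end{proof}

Two problems remain open. First, we do not know whether the factor $(\log\log n)^C$ in Theorem \ref{main} can be removed for every pattern. Second, for $d\ge3$ we have not determined the leading constant in $\ex(n,U_d)$, nor whether $\log\alpha(n,U_d)\sim\ex(n,U_d)$. The proof of (\ref{countbound}) shows that an asymptotically sharp form of (\ref{allrich}) would settle both parts of the second problem.

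\end{document}
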